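\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\B}{\mathcal{B}}
\newcommand{\wP}{\widetilde{P}}
\newcommand{\wE}{\widetilde{E}}

\title{A short proof of the time-dependent Poisson random field limit\\
for polymorphism and fixation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amei and Sawyer found the limiting expected numbers of polymorphic and fixed
sites in a large Moran population that is subject to selection and need not be
at equilibrium. We give a short, self-contained proof of both formulas under
the original hypotheses. The main point is that the error in the diffusion
approximation for one site is at most a small multiple of its initial
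frequency, so that the errors can be added over all sites. No eigenfunction
expansion, Green's function, semigroup convergence theorem or conditioned
Markov chain is used.
\end{abstract}

\section{Introduction}\label{sec1}

The strength of selection on a gene can be estimated by comparing the sites at
which it varies within a species with the sites at which it differs between
species \cite{MK}. The Poisson random field (PRF) model of Sawyer and Hartl
\cite{SH} gives a likelihood for such data when the populations are at
equilibrium. A time-dependent model is needed if the species separated
recently or if a population has changed in size \cite{ESS,Will}.

Amei and Sawyer \cite{AS} derived such a model as a limit of Moran chains. The
difficulty is that of order $N$ mutations arise in a population of size $N$
per unit of diffusion time, and each starts at frequency $1/N$, next to an
absorbing state. The usual diffusion approximation gives an error $o(1)$ for
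each mutation, which is too large to be summed. Their solution is to condition
the chain on fixation and to apply Trotter's theorem to the conditioned chain.
This is supported by an eigenfunction expansion, a local limit theorem for
exit probabilities and the convergence of discrete Green's functions.

Evans, Shvets and Slatkin \cite{ESS} obtained the time-dependent frequency
spectrum from the theory of entrance laws, and Kaj and Mugal \cite{KM}
obtained it by time reversal and Green's functions. Both papers first replace
the chain by a diffusion started at $1/N$ and then let $N\to\infty$, so that
the error just mentioned does not have to be estimated. Sant and Valenti\'c
\cite{SV} proved convergence of excursion measures for the neutral Moran model
with recurrent mutation, again by means of $h$-transforms.

Here we prove the two population theorems of \cite{AS} directly. We compare
the chain with a smooth solution of the backward equation one step at a time,
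as Ethier and Norman \cite{EN} did for the Wright--Fisher model, and we keep
the factor $x$ that appears in the error of each step. The error for a new
mutation then becomes $o(1/N)$. The polymorphism formula follows from a
Riemann sum and an integration by parts, and the fixation formula needs one
further inequality.

A few terms from genetics will be used. The \textit{frequency} at a site is
the proportion of the population that carries the mutant nucleotide there. The
site is \textit{polymorphic} if its frequency is in $(0,1)$ and \textit{fixed}
if its frequency is 1. As in \cite{AS}, sites that are already polymorphic at
time 0 are called \textit{legacy} sites.

\section{Main results and discussion}\label{sec2}

We first describe the model and state the results, which are numbered as in
\cite{AS}. The basic estimate is in Section~\ref{sec3}, and the theorems are
proved in Sections \ref{sec4} and~\ref{sec5}.

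\subsection{Population formulas}\label{sec21}

Let mutants have relative fitness $1+\sigma_N$. The frequency at one site is a
Markov chain on $I_N=\{0,1/N,\ldots,1\}$ that moves from $x$ to $x+1/N$ and to
$x-1/N$ with respective probabilities
\begin{equation}\label{moran}
\frac{(1+\sigma_N)\,x(1-x)}{1+\sigma_Nx}
\qquad\text{and}\qquad
\frac{x(1-x)}{1+\sigma_Nx},
\end{equation}
and otherwise stays at $x$. We write $S=S_N$ for its transition operator, so
that $S^kf(x)$ is the mean of $f$ after $k$ steps from $x$.

At time 0, the numbers of sites at the frequencies $i/N$ ($0<i<N$) are
independent Poisson variables with means $\omega^N_i$. At each later step, an
independent Poisson number of new sites, with mean $\mu_N$, enters at
frequency $1/N$. Sites evolve independently according to (\ref{moran}). Let
$N_k(j)$ be the number of sites at frequency $j/N$ after $k$ steps. If
$f(0)=0$, then
\begin{equation}\label{mean}
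M^N_k(f):=E\sum_{j=1}^{N}f(j/N)N_k(j)
=\sum_{i=1}^{N-1}\omega^N_i\,S^kf(i/N)+\mu_N\sum_{r=0}^{k-1}S^rf(1/N).
\end{equation}

The hypotheses are those of \cite{AS}. As $N\to\infty$,
\begin{equation}\label{scaling}
N\sigma_N\to\gamma,\qquad N\mu_N\to\theta,\qquad k_N/N^2\to t\in(0,\infty),
\end{equation}
and there is a measure $\nu$ on $(0,1)$ with $\int x\,\nu(dx)<\infty$ such
that
\begin{equation}\label{initial}
\sum_{i=1}^{N-1}g(i/N)\,\frac iN\,\omega^N_i\to\int_0^1g(x)\,x\,\nu(dx)
\qquad\text{for all }g\in C[0,1].
\end{equation}

The limits are expressed through the Wright--Fisher diffusion
$dX_t=\gamma X_t(1-X_t)\,dt+\sqrt{2X_t(1-X_t)}\,dW_t$, which is absorbed at 0
and 1. Its generator, scale function and speed measure are
\[
Lf=x(1-x)(f''+\gamma f'),\qquad
s(x)=\int_0^xe^{-\gamma y}\,dy,\qquad
m(dx)=\frac{e^{\gamma x}\,dx}{x(1-x)}.
\]
Put $Q_tf(x)=E_xf(X_t)$, and let $T_a$ be the hitting time of $a$. It is
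classical \cite{Ewens} that $X$ is absorbed in finite time and that
\begin{equation}\label{exit}
P_x(T_1<T_0)=s(x)/s(1).
\end{equation}
The equilibrium mean measure of \cite{SH} is the measure
\[
\pi(dx)=\theta\,\frac{s(1)-s(x)}{s(1)}\,m(dx)
\]
on $(0,1)$, which satisfies $\int x\,\pi(dx)<\infty$. Finally, let $\B$ be the
space of functions $f(x)=xg(x)$ with $g\in C[0,1]$, with the norm
$\|f\|=\max|g|$.

\begin{theorem}\label{thm1}
Assume (\ref{scaling}) and (\ref{initial}). For every $f\in\B$,
\begin{equation}\label{G}
\lim_{N\to\infty}M^N_{k_N}(f)=G_t(f):=
\int_0^1Q_tf\,d\nu+\int_0^1(f-Q_tf)\,d\pi+\frac{\theta t}{s(1)}\,f(1).
\end{equation}
\end{theorem}

Theorem 2.1 of \cite{AS} is the case $f(1)=0$, in which only polymorphic sites
contribute to (\ref{mean}) and the last term in (\ref{G}) vanishes.

\begin{corr}\label{cor1}
If $f\in\B$ and $f(1)=0$, then $G_t(f)\to\int f\,d\pi$ as $t\to\infty$.
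\end{corr}

The second theorem counts the fixed sites. For $x>0$, let $\wP_x$ be the law
of $X$ started at $x$ and conditioned on $T_1<T_0$. As in \cite{AS}, $\wP_0$
refers to this process started at its entrance boundary. That is, the law of
$X_v$ under $\wP_0$ is the weak limit of its laws under $\wP_x$ as
$x\downarrow0$, and $\wP_0(T_1\le v)=\wP_0(X_v=1)$. The existence of the weak
limit is proved in Section~\ref{sec51}.

\begin{theorem}\label{thm2}
Assume (\ref{scaling}) and (\ref{initial}). Then
\begin{equation}\label{F}
\lim_{N\to\infty}E\,N_{k_N}(N)=F(t):=
\int_0^1P_x(T_1\le t)\,\nu(dx)+\frac{\theta}{s(1)}\int_0^t\wP_0(T_1\le v)\,dv.
\end{equation}
\end{theorem}

These two limits of means determine the limit in distribution.

\begin{corr}\label{cor2}
The point process $\sum_{j=1}^{N-1}N_{k_N}(j)\delta_{j/N}$ on $(0,1)$, with
the vague topology, and the count $N_{k_N}(N)$ converge jointly in
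distribution. The limits are a PRF with mean measure $G_t$ and an independent
Poisson variable with mean $F(t)$.
\end{corr}

\subsection{Comments on the proof}\label{sec22}

No result of \cite{AS} is assumed. The proof of Theorem~\ref{thm1} uses only
the formulas of Taylor, Dynkin and It\^o and the Weierstrass approximation
theorem. Theorem~\ref{thm2} also uses (\ref{exit}), in order to identify
$\wP_0$. We do not revisit the sampling formulas that are deduced from the two
theorems in \cite{AS}.

Several ingredients are due to others. The telescoping argument in
Lemma~\ref{lem32} is that of \cite{EN}; it was applied to the Moran model with
selection by Gackou, Guillin and Personne \cite{GGP}. Those estimates are in
the supremum norm, and an error of order $1/N$ in that norm is not enough
here. Smoothness of solutions of the backward equation is due to Ethier
\cite{Ethier}. We reprove the case that we need from the known duality with
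the ancestral selection graph \cite{KN,Mano,Shiga}, which Kaj and Mugal
\cite{KM} also used to represent the frequency spectrum. The exponential
factor in our test functions expresses the symmetry between $\gamma$ and
$-\gamma$ noted by Maruyama and Kimura \cite{MarKim}. A formula with a term in
$f(1)$, as in (\ref{G}), appears in \cite{KM} for the diffusion model with
$\nu=0$. What we add is the weight $x$ in Lemma~\ref{lem32}, which replaces
the conditioned chain, and the derivation of Theorem~\ref{thm2} from
Theorem~\ref{thm1}.

\section{Smooth solutions and a weighted diffusion approximation}\label{sec3}

\subsection{Test functions}\label{sec31}

With $\gamma^+=\max\{\gamma,0\}$, define
\[
e_n(x)=e^{\gamma^+(1-x)}x^n,\qquad n\ge1.
\]
By the Weierstrass theorem, the span of the $e_n$ is dense in $\B$. Also
$x\le e_1(x)\le e^{\gamma^+}x$, and $e_n$ decreases as $n\to\infty$ to the
indicator function $\chi$ of the point 1. For either sign of $\gamma$,
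\begin{equation}\label{dual}
Le_n=n(n-1)(e_{n-1}-e_n)+|\gamma|\,n\,(e_{n+1}-e_n).
\end{equation}
This is immediate if $\gamma\le0$. If $\gamma>0$, it follows from
$L(e^{-\gamma x}\phi)=e^{-\gamma x}x(1-x)(\phi''-\gamma\phi')$.

\begin{lem}\label{lem31}
Fix $n$ and let $u(t,x)=Q_te_n(x)$. Then:
\begin{enumerate}
\item[(a)] $u$ is infinitely differentiable on $[0,\infty)\times[0,1]$ and
$\partial_tu=Lu$;
\item[(b)] $0\le u(t,x)\le e_1(x)$;
\item[(c)] for each $x<1$, $|\partial_tu(t,x)|$ is bounded uniformly in $t$
and $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z_t$ be the chain on $\{1,2,\ldots\}$, started at $n$, that jumps from
$j$ to $j-1$ at rate $j(j-1)$ and to $j+1$ at rate $|\gamma|j$. It is
dominated by a Yule process, whose size at a fixed time is a sum of $n$
geometric variables. Hence $\max_{v\le t}Z_v$ has finite moments of all
orders. Put $w(t,x)=E\,e_{Z_t}(x)$. The $r$th derivative of $e_j$ is $O(j^r)$
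uniformly on $[0,1]$. Thus $w$ can be differentiated in $x$ under the
expectation any number of times, and these derivatives are continuous in
$(t,x)$.

By (\ref{dual}), $Le_j(x)$ is the generator of $Z$ applied to the function
$j\mapsto e_j(x)$. It is $O(j^2)$, so the moment bound justifies Dynkin's
formula
\[
w(t,x)=e_n(x)+\int_0^tE\bigl[Le_{Z_v}(x)\bigr]\,dv
=e_n(x)+\int_0^tLw(v,x)\,dv.
\]
Hence $w$ is smooth and $\partial_tw=Lw$. By It\^o's formula, $w(t-v,X_v)$ is
a martingale for $0\le v\le t$, so that $w=u$. This proves (a). Part (b) holds
because $0\le e_j\le e_1$. Part (c) holds because
$|\partial_tu(t,x)|\le\sup_j|Le_j(x)|$ and $Le_j(x)=O(j^2x^{j-1})$.
\end{proof}

\subsection{The error for one site}\label{sec32}

Choose $K$ with $K\ge1+2N|\sigma_N|$ for all $N$, and take $N$ so large that
$|\sigma_N|\le1/2$. By (\ref{moran}), for $x\in I_N$ with $0<x<1$,
\begin{equation}\label{gen}
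N^2(S\phi-\phi)(x)=\frac{x(1-x)}{1+\sigma_Nx}
\bigl(D^2\phi(x)+N\sigma_N\,D\phi(x)\bigr),
\end{equation}
where
\[
D\phi(x)=N\bigl(\phi(x+\tfrac1N)-\phi(x)\bigr),\qquad
D^2\phi(x)=N^2\bigl(\phi(x+\tfrac1N)-2\phi(x)+\phi(x-\tfrac1N)\bigr).
\]
At the two endpoints $S\phi=\phi$. Taking $\phi(x)=x$ gives
$S\phi\le(1+K/N^2)\phi$. Since $S$ is a positive operator, it follows that, on
$I_N$,
\begin{equation}\label{stable}
|f(x)|\le cx\quad\text{implies}\quad|S^rf(x)|\le ce^{Kr/N^2}x.
\end{equation}

\begin{lem}\label{lem32}
Fix $n$ and $\tau<\infty$, and let $\varepsilon_N=1/N+|N\sigma_N-\gamma|$.
There is a constant $C$ such that
\[
\bigl|S^ke_n(x)-Q_{k/N^2}e_n(x)\bigr|\le C\varepsilon_N\,x
\qquad(x\in I_N,\ 0\le k\le\tau N^2).
\]
\end{lem}

\begin{proof}
Let $u_r(x)=u(r/N^2,x)$ for $u$ in Lemma~\ref{lem31}. Each derivative of $u$
is bounded on $[0,\tau]\times[0,1]$. Apply Taylor's formula in $x$ to
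(\ref{gen}), and integrate $\partial_tu=x(1-x)(u''+\gamma u')$ over one time
step. This gives
\begin{align*}
N^2(Su_r-u_r)&=x(1-x)\bigl(u_r''+\gamma u_r'+O(\varepsilon_N)\bigr),\\
N^2(u_{r+1}-u_r)&=x(1-x)\bigl(u_r''+\gamma u_r'+O(N^{-2})\bigr),
\end{align*}
uniformly for $x\in I_N$ and $r+1\le\tau N^2$. Therefore
$|Su_r-u_{r+1}|\le C'\varepsilon_Nx/N^2$. By (\ref{stable}),
\[
|S^ku_0-u_k|=\Biggl|\sum_{r=0}^{k-1}S^{k-1-r}(Su_r-u_{r+1})\Biggr|
\le\tau e^{K\tau}C'\varepsilon_N\,x.\qedhere
\]
\end{proof}

\section{The limit for polymorphic sites}\label{sec4}

We prove Theorem~\ref{thm1} first for $f=e_n$, taking the two terms of
(\ref{mean}) in turn. Let $u(v,x)=Q_ve_n(x)$, with primes denoting derivatives
in $x$. Since $u(v,0)=0$, we can write $u(v,x)=xg(v,x)$, where
$g(v,x)=\int_0^1u'(v,ax)\,da$ is continuous and $g(v,0)=u'(v,0)$. By
Lemma~\ref{lem32},
\begin{equation}\label{key}
S^re_n(x)=x\bigl(g(r/N^2,x)+o(1)\bigr)
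\qquad\text{uniformly for }x\in I_N,\ r\le k_N.
\end{equation}

\subsection{The first term in (\ref{mean}) (legacy sites)}

By (\ref{initial}), the sums $\sum_i\omega^N_i\,i/N$ are bounded. Hence, by
(\ref{key}) and (\ref{initial}),
\begin{equation}\label{legacy}
\sum_{i=1}^{N-1}\omega^N_i\,S^{k_N}e_n(i/N)
=\sum_{i=1}^{N-1}g(t,i/N)\,\frac iN\,\omega^N_i+o(1)
\to\int_0^1Q_te_n\,d\nu.
\end{equation}

\subsection{The second term in (\ref{mean}) (new sites)}

By (\ref{key}) with $x=1/N$, the second term is a Riemann sum:
\begin{equation}\label{new}
\mu_N\sum_{r=0}^{k_N-1}S^re_n(1/N)
=\frac{N\mu_N}{N^2}\sum_{r=0}^{k_N-1}\bigl(g(r/N^2,0)+o(1)\bigr)
\to\theta\int_0^tu'(v,0)\,dv.
\end{equation}
To evaluate the limit, note that $Lu\,dm=(e^{\gamma x}u')'\,dx$ and
$s'=e^{-\gamma x}$. Since $u(v,0)=0$ and $u(v,1)=1$, integration by parts
gives
\[
\int_0^1\partial_vu\,d\pi
=\frac{\theta}{s(1)}\int_0^1\bigl(s(1)-s(x)\bigr)(e^{\gamma x}u')'\,dx
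=-\theta u'(v,0)+\frac{\theta}{s(1)}.
\]
We may integrate over $0\le v\le t$ and use Fubini's theorem, because
$\partial_vu=O(x)$. The result is
\begin{equation}\label{parts}
\theta\int_0^tu'(v,0)\,dv=\int_0^1(e_n-Q_te_n)\,d\pi+\frac{\theta t}{s(1)}.
\end{equation}
Together, (\ref{legacy})--(\ref{parts}) prove (\ref{G}) for $f=e_n$.

\subsection{Proofs of Theorem \ref{thm1} and Corollary \ref{cor1}}

Let $f\in\B$. By (\ref{mean}) and (\ref{stable}),
\[
|M^N_{k_N}(f)|\le e^{Kk_N/N^2}
\Biggl(\sum_{i=1}^{N-1}\frac iN\,\omega^N_i+\frac{k_N\mu_N}{N}\Biggr)\|f\|
\le C\|f\|,
\]
with $C$ independent of $N$. By Lemma~\ref{lem31}(b), both $|f|$ and $|Q_tf|$
are at most $\|f\|e_1$, which is integrable for $\nu$ and $\pi$. Thus $G_t$ is
also a bounded linear functional on $\B$. Since the span of the $e_n$ is
dense, (\ref{G}) holds for all $f\in\B$. This proves Theorem~\ref{thm1}.

If $f(1)=0$, then $Q_tf(x)\to0$ as $t\to\infty$, because $X$ is eventually
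absorbed. Corollary~\ref{cor1} follows by dominated convergence.\qed

\section{The limit for fixed sites}\label{sec5}

The expected number of fixed sites is $M^N_k(\chi)$. Since $\chi$ is not
continuous, we bound this quantity from above and below by quantities to which
Theorem~\ref{thm1} applies.

\subsection{Three properties of $F(t)$}\label{sec51}

By (\ref{exit}) and the Markov property, $\wE_xh(X_v)=Q_v(sh)(x)/s(x)$ for
$x>0$ and $h\in C[0,1]$. If $h=e_n/s$, this is $u(v,x)/s(x)$, which tends to
$u'(v,0)$ as $x\downarrow0$ because $s'(0)=1$. The functions $e_n/s$ span a
dense subspace of $C[0,1]$. Hence the laws of $X_v$ under $\wP_x$ have a weak
limit, and $\wE_0[(e_n/s)(X_v)]=u'(v,0)$. Now (\ref{parts}) shows that
\begin{equation}\label{Gpos}
G_t(f)=\int_0^1Q_tf\,d\nu+\theta\int_0^t\wE_0\bigl[(f/s)(X_v)\bigr]\,dv
\end{equation}
for $f=e_n$, and hence for all $f\in\B$ by density. If we substitute $f=\chi$
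in the right-hand side, with $(\chi/s)(0)=0$, we get $F(t)$. Therefore:
\begin{enumerate}
\item[(i)] $G_t(f)\ge F(t)$ whenever $f\in\B$ and $f\ge\chi$.
\item[(ii)] $G_t(e_n)\to F(t)$ as $n\to\infty$, by dominated convergence.
\item[(iii)] $F$ is continuous. Indeed, for $x<1$ the function
$P_x(T_1\le t)=\lim_nQ_te_n(x)$ is Lipschitz in $t$ by Lemma~\ref{lem31}(c),
and it is at most $e_1(x)$ by Lemma~\ref{lem31}(b). Dominated convergence then
applies to the first integral in (\ref{F}), and the second is clearly
continuous.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm2}}\label{sec52}

The lower bound depends on the fact that a site with frequency close to 1 is
fixed quickly.

\begin{lem}\label{lem51}
For $x\in I_N$ and $1\le l\le N^2$,
\[
S^l\chi(x)\ge1-6e^K\,\frac{N^2}{l}\,\sqrt{1-x}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm2} given Lemma \ref{lem51}]
Since $\chi\le e_n$, Theorem~\ref{thm1} gives
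$\limsup_NM^N_{k_N}(\chi)\le G_t(e_n)$ for every $n$. By (ii), the upper limit
is at most $F(t)$.

For the lower limit, fix $0<\delta<\min\{t,1\}$ and put
\[
l=\lceil\delta N^2\rceil,\qquad
\phi(x)=\max\bigl\{0,\ 1-6e^K\delta^{-1}\sqrt{1-x}\bigr\}.
\]
The function $\phi$ is continuous and vanishes near 0, so $\phi\in\B$. Also
$\phi\ge\chi$, and $\phi\le S^l\chi$ on $I_N$ by Lemma~\ref{lem51}. Dropping
the terms $r<l$ from (\ref{mean}) gives
\[
M^N_{k_N}(\chi)\ge M^N_{k_N-l}(S^l\chi)\ge M^N_{k_N-l}(\phi)
\to G_{t-\delta}(\phi)\ge F(t-\delta),
\]
by Theorem~\ref{thm1} and (i). Let $\delta\to0$ and use (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem51}]
Let $V(x)=\sqrt{1-x}$, and let $x\in I_N$ with $0<x<1$. The inequality
$\sqrt{1+a}+\sqrt{1-a}\le2-a^2/4$, with $a=1/(N(1-x))\le1$, gives
$D^2V\le-1/(4V^3)$. Also $|DV|\le1/V$. By (\ref{gen}),
\[
N^2(SV-V)\le\frac{x}{1+\sigma_Nx}\Bigl(-\frac1{4V}+N|\sigma_N|V\Bigr)
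\le-\frac x6+(K-1)V\le KV-\frac16,
\]
where the last step uses $x=1-V^2\ge1-V$. With $\eta=1-\chi$, this says that
\[
SV\le\Bigl(1+\frac K{N^2}\Bigr)V-\frac{\eta}{6N^2},
\]
which is trivially true at $x=0$ and $x=1$ as well. Since 1 is absorbing,
$S^r\eta$ is nonincreasing in $r$. Iterating $l\le N^2$ times, we obtain
\[
0\le S^lV\le e^KV-\frac1{6N^2}\sum_{r=0}^{l-1}S^r\eta
\le e^KV-\frac{l}{6N^2}\,S^l\eta.
\]
The lemma follows because $S^l\eta=1-S^l\chi$.
\end{proof}

\subsection{Proof of Corollary \ref{cor2}}\label{sec53}

Moving the points of a Poisson process independently of one another gives
another Poisson process \cite{Kingman}. Thus, for each $k$, the counts
$N_k(1),\ldots,N_k(N)$ are independent Poisson variables. Let $c\ge0$, and let
$\psi\ge0$ be continuous with compact support in $(0,1)$. Then
$1-e^{-\psi}\in\B$, and by Theorems \ref{thm1} and~\ref{thm2},
\begin{align*}
-\log E\exp\Biggl(-\sum_{j=1}^{N-1}\psi(j/N)N_{k_N}(j)-cN_{k_N}(N)\Biggr)
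&=M^N_{k_N}(1-e^{-\psi})+(1-e^{-c})M^N_{k_N}(\chi)\\
&\to G_t(1-e^{-\psi})+(1-e^{-c})F(t).
\end{align*}
The functional $G_t$ is positive by (\ref{Gpos}), so it defines a locally
finite measure on $(0,1)$. The last expression is minus the logarithm of the
Laplace functional of the stated limit. Convergence of Laplace functionals
implies convergence in distribution \cite{Kallenberg}.\qed

\end{document}
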